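\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimal Doodles on Surfaces: A Short Proof of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doodles on closed oriented surfaces were defined by Bartholomew, Fenn, Kamada and Kamada, \cite{BFKK}, who showed that each has a unique minimal diagram. In this paper we give a short, self-contained proof of their theorem. Surgeries do not change the Gauss code of a diagram, and the other moves act on it by a single rule for erasing letters. The result of erasing as long as possible does not depend on the choices made. Their theorem on the graph of diagrams and their characterization of minimal diagrams follow.
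\end{abstract}

{\bf keywords:} doodles, minimal diagrams, Gauss codes, immersed circles

\section{Introduction}

The study of doodles began with Fenn and Taylor, \cite{FT}, who considered systems of simple closed curves on the $2$-sphere without triple points. Khovanov, \cite{MK}, allowed the curves to cross themselves. Bartholomew, Fenn, Kamada and Kamada, \cite{BFKK}, placed them on a closed oriented surface which may be altered by surgery away from the curves. They proved that every such doodle has exactly one minimal diagram, a counterpart of Kuperberg's theorem, \cite{GK}, for virtual links.

Their proof, the only one we know of in this generality, extends Newman's diamond lemma, \cite{N}, and applies it to diagrams together with their surfaces. Every pair of simplifying moves then has to be compared. Most of the work concerns the surface: where circles without crossings are left after a move, and what to do when two surgery curves intersect.

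In this paper we forget the surface at the start and recover it at the end. After the definitions in Section~\ref{sect:defs}, uniqueness is proved in Section~\ref{sect:uniqueness} (Theorem~\ref{thm:minimal}), for any number of components, oriented or not, ordered or not. No surgery is compared with any other move, and circles without crossings are just empty words. What remains is to inspect two short patterns of letters (Lemma~\ref{lem:reduce}).

In Section~\ref{sect:roots} we deduce the other two theorems of \cite[Section~3]{BFKK}. The graph of diagrams is a proof reduction graph (Theorem~\ref{thm:graph}), and minimal diagrams are recognised by their crossing number, genus and number of surface components (Theorem~\ref{thm:characterize}).

The ingredients are known, and our contribution is the shorter route through them. That Gauss codes describe curves up to surgery of the surface is due to Carter, \cite{Ca}; see also \cite{CKS, KK} and \cite[Section~6]{BFKK}. For one component, the patterns which detect monogons and bigons are listed in \cite[Section~6]{BFKK2}, where uniqueness is quoted from \cite{BFKK}. The induction in Lemma~\ref{lem:reduce} is the usual proof of Newman's lemma. Its closest relatives are the uniqueness theorems of Khovanov, \cite{MK}, and Ito and Takimura, \cite{IT}, on the sphere, and of Manturov, \cite{Ma}, for framed $4$-valent graphs under the second Reidemeister move. Merkov, \cite{Me}, and Mostovoy, \cite{Mo}, use chord diagram versions of the codes, together with minimal representatives, to classify planar doodles by finite type invariants. None of these results is assumed below.

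\section{Definitions} \label{sect:defs}

A {\bf diagram} $S=(\Sigma,D)$ consists of a closed oriented surface $\Sigma$, not necessarily connected, and a system $D$ of $n\geq 1$ immersed circles in it, the {\bf components}. The only multiple points are transverse double points, the {\bf crossings}. As in \cite{BFKK}, diagrams must be {\bf admissible}: $D$ meets every connected component of $\Sigma$.

The arcs of $D$ between successive crossings are the {\bf edges}, and the connected components of $\Sigma\setminus D$ are the {\bf regions}. A {\bf boundary walk} is a closed walk along edges, travelled once, which turns at every crossing it reaches, always to the same side. Pushed off to that side, it becomes a boundary circle of a regular neighbourhood $N$ of $D$. Each region is homeomorphic to the interior of a component of $\Sigma\setminus{\rm int}\,N$, and by admissibility that component has non-empty boundary. So a simply connected region is a disc, with a single boundary circle.

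A {\bf monogon} is a disc region whose boundary walk has one edge. A {\bf bigon} is a disc region whose boundary walk has two edges and two distinct crossings. There are three {\bf descending moves}.
\begin{enumerate}
\item $H_1^-$ pulls out the curl round a monogon, deleting its crossing.
\item $H_2^-$ pulls apart the sides of a bigon, deleting its two crossings.
\item $h^-$ cuts $\Sigma$ along a simple closed curve missing $D$ and caps the two new boundary circles with discs. It is allowed when the result is admissible.
\end{enumerate}

Two diagrams are {\bf homeomorphic} if an orientation-preserving homeomorphism of surfaces takes one to the other. A {\bf doodle} is a class of diagrams under homeomorphisms, the descending moves and their inverses. For {\bf oriented} (or {\bf ordered}) doodles the components carry orientations (or numbers), which moves and homeomorphisms must respect.

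\begin{definition}
A diagram is {\bf minimal} if all its regions are discs and none of them is a monogon or a bigon.
\end{definition}

Nothing changes here if the two corners of a bigon are allowed to lie at one crossing. Such a boundary walk occurs only round a figure eight, which also has boundary walks with one edge.

\section{Uniqueness of Minimal Doodle Diagrams} \label{sect:uniqueness}

We first prove a lemma about words, and then apply it to diagrams.

A {\bf code} on a finite set $X$ is a list $W$ of $n$ cyclic words, possibly empty, which together contain each of the letters $x^+,x^-$ $(x\in X)$ exactly once. Codes which differ by a renaming of the elements of $X$ are regarded as equal. Two letters are {\bf neighbours} if they are consecutive, in either order, in one of the cyclic words.

\begin{definition}
A subset $P=\{x,y\}$ of $X$, where $x=y$ is allowed, is {\bf removable} if $x^+,y^-$ are neighbours and $x^-,y^+$ are neighbours. To {\bf remove} $P$ is to erase the letters $x^\pm,y^\pm$, which gives a code $W-P$. A code with no removable set is {\bf reduced}.
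\end{definition}

\begin{lemma}\label{lem:reduce}
All maximal sequences of removals starting from a code $W$ end in the same reduced code, $r(W)$. In particular $r(W-P)=r(W)$ whenever $P$ is removable.
\end{lemma}

\begin{proof}
We use induction on the number of letters. There is nothing to prove if $W$ is reduced. Otherwise $r$ is already defined on shorter codes, and we must show that $r(W-P)=r(W-Q)$ for any two distinct removable sets $P$ and $Q$. Up to exchanging $P$ and $Q$ there are three possibilities.

a) $P$ and $Q$ are disjoint. Neighbours remain neighbours when other letters are erased. So one more removal takes each of $W-P$ and $W-Q$ to the code in which the letters of both $P$ and $Q$ are erased.

b) $P=\{x,y\}$ and $Q=\{y,z\}$ with $x,y,z$ distinct. Then we know both neighbours of $y^-$ and both neighbours of $y^+$, so $W$ contains the strings
$$x^+y^-z^+ \qquad\hbox{and}\qquad x^-y^+z^-,$$
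each read forwards or backwards. Removing $P$ shortens them to $z^+$ and $z^-$, and removing $Q$ shortens them to $x^+$ and $x^-$. So $W-P=W-Q$ after renaming $z$ as $x$.

c) $P=\{x,y\}$ and $Q=\{y\}$ with $x\neq y$. For the same reason $W$ contains
$$x^+y^-y^+x^-,$$
read forwards or backwards. So $\{x\}$ is removable in $W-Q$, and removing it gives $W-P$.

In each case the induction hypothesis gives $r(W-P)=r(W-Q)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{BFKK}}]\label{thm:minimal}
Any two minimal diagrams of a doodle are homeomorphic. This holds whether or not the doodle is oriented or ordered.
\end{theorem}

The proof needs two observations which link diagrams to codes. In both, diagrams are oriented and ordered. Name the two branches through a crossing $x$ as $x^+$ and $x^-$, so that their tangent vectors, in this order, form a positive basis. Listing the branches met along each component of $S$ gives its {\bf Gauss code}, $W(S)$. Two letters are neighbours exactly when an edge joins the two branches.

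\begin{lemma}\label{lem:walk}
A set $P$ of one or two crossings is removable in $W(S)$ if and only if it is the set of crossings of a boundary walk with $|P|$ edges.
\end{lemma}

\begin{proof}
To turn at a crossing is to change branch there. So for $P=\{x\}$ both conditions say that an edge joins $x^+$ to $x^-$.

Let $P=\{x,y\}$ with $x\neq y$. Consider any closed walk with two edges which turns at $x$ and at $y$, arriving on the branches $x^\alpha$ and $y^\beta$. Let $\delta,\delta'=\pm1$ record whether it follows or opposes the orientations of its two edges. Count a left turn as $+1$ and a right turn as $-1$. By the naming of the branches, the turns are $\alpha\delta\delta'$ at $x$ and $\beta\delta\delta'$ at $y$. So we have a boundary walk exactly when $\alpha=\beta$. The two edges join $x^{-\alpha}$ to $y^\beta$ and $y^{-\beta}$ to $x^\alpha$, so a walk with $\alpha=\beta$ exists exactly when $P$ is removable.
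\end{proof}

\begin{lemma}[cf.\ \cite{Ca}]\label{lem:rebuild}
If all regions of $S$ and $S'$ are discs and $W(S)=W(S')$, then $S$ and $S'$ are homeomorphic.
\end{lemma}

\begin{proof}
Matching the letters gives a homeomorphism $D\to D'$ which respects the branches and the orientations and numbers of the components. It preserves the anticlockwise order at each crossing $x$, because this is always: outgoing $x^+$, outgoing $x^-$, incoming $x^+$, incoming $x^-$. It therefore extends, preserving orientation, over a disc round each crossing, a band along each edge and an annulus along each component without crossings. This gives a homeomorphism $N\to N'$ of regular neighbourhoods. The rest of each surface consists of discs, over which we extend by coning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $S$ and $S'$ be minimal diagrams joined by a sequence of moves and homeomorphisms. If orientations or numbers are not given, choose them on $S$ and carry them along the sequence. So we may assume that all the diagrams are oriented and ordered.

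Homeomorphisms and $h^-$ moves do not alter the Gauss code. By Lemma~\ref{lem:walk}, an $H_1^-$ or $H_2^-$ move alters it by a removal. Hence $r(W(S))=r(W(S'))$ by Lemma~\ref{lem:reduce}.

All regions of $S$ are discs, so by Lemma~\ref{lem:walk} a removable set in $W(S)$ would give a monogon or a bigon. Thus $W(S)$ is reduced, and so is $W(S')$. Therefore
$$W(S)=r(W(S))=r(W(S'))=W(S'),$$
and $S$ and $S'$ are homeomorphic by Lemma~\ref{lem:rebuild}.
\end{proof}

\begin{remark}
The three possibilities in Lemma~\ref{lem:reduce} correspond to cases a), b-i) and b-ii) in the proof of \cite[Theorem~3.4]{BFKK}. The other cases of that proof have no counterpart here. Those involving handles disappear because the code does not see surgery. Those involving two bigons with the same pair of crossings disappear because $W-P$ depends only on $P$, and not on the bigon used to remove it.
\end{remark}

\section{Roots, Crossing Numbers and Genera} \label{sect:roots}

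In this section we show that descending moves always lead to the minimal diagram.

For $S=(\Sigma,D)$ let $c(S)$ be the number of crossings, $k(S)$ the number of connected components of $\Sigma$ and $g(S)$ the sum of their genera. The {\bf level} of $S$ is
$$|S|=c(S)-\chi(\Sigma)=c(S)+2g(S)-2k(S).$$
A descending move lowers $c$, lowers $g$ or raises $k$, and leaves the other two numbers unchanged. In particular it lowers the level.

Let $\mathcal D$ be the graph with a vertex for each homeomorphism class of diagrams and a directed edge for each descending move. Its path components are the doodles. A {\bf root} is a vertex with no outgoing edge.

\begin{theorem}[{\cite[Theorem~3.4]{BFKK}}]\label{thm:graph}
The graph $\mathcal D$ is a proof reduction graph. That is, it has no infinite descending path, and each path component has exactly one root, to which all its vertices descend. The roots are the minimal diagrams.
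\end{theorem}

\begin{proof}
Admissibility gives $k(S)\leq n$, so $|S|\geq -2n$. Since the moves preserve $n$, descending paths are finite and every vertex descends to a root.

A root is minimal. Indeed, a monogon or a bigon would allow $H_1^-$ or $H_2^-$. Suppose that a component $F$ of $\Sigma\setminus{\rm int}\,N$ is not a disc. If $F$ has positive genus, let $b$ be a non-separating simple closed curve in its interior. Otherwise $F$ has at least two boundary circles, and we take $b$ parallel to one of them. In both cases each component of $F\setminus b$ meets $N$, so the move $h^-$ along $b$ is allowed. This is impossible at a root.

So each path component contains a root, which is a minimal diagram. By Theorem~\ref{thm:minimal} it contains no other minimal diagram, and hence no other root.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.8]{BFKK}}]\label{thm:characterize}
A diagram $S$ is minimal if and only if every diagram $S'$ of the same doodle satisfies
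$$c(S)\leq c(S'),\qquad g(S)\leq g(S'),\qquad k(S)\geq k(S').$$
\end{theorem}

\begin{proof}
If $S$ is minimal then $S'$ descends to $S$ by Theorem~\ref{thm:graph}, which gives the inequalities. Conversely the inequalities give $|S|\leq|S'|$ for all $S'$, so $S$ is a root.
\end{proof}

The {\bf genus} of a doodle is the least value of $g$ on its diagrams. The last two theorems show where it is attained.

\begin{corollary}
Every doodle has exactly one minimal diagram $S$ up to homeomorphism, and its genus is $g(S)$.
\end{corollary}

\end{document}
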